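\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\DTL}{\mathcal{DTL}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Gen}{\mathsf{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Henkin Semantics for Dynamic Topological Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dynamic Topological Logic ($\DTL$) is the modal logic of a continuous map on a topological space, with operators for closure, `next' and `henceforth'. Fern\'andez-Duque proved that its valid formulas form a recursively enumerable set, by means of a search through finite pieces of non-deterministic quasimodels.

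We give a short, self-contained proof of this theorem. We show that a formula is valid exactly when its translation is provable in a two-sorted first-order theory, which says only that the map is continuous and that definable sets exist. The argument rests on three lemmas about subsets of a topological space. It needs no size bounds and no search procedure, and a one-paragraph minimal bad sequence argument takes the place of Kruskal's Tree Theorem.
\end{abstract}

\section{Introduction}

{\em Dynamic Topological Logic} ($\DTL$), which originates in \cite{arte,kmints}, describes how a continuous function $f$ moves the points of a topological space $X$. It has a spatial modality $\Diamond$, read as closure, and two temporal modalities: $\bigcirc$ refers to the point $f(x)$, and $\ast$ to the entire orbit of $x$.

Since $\ast$ quantifies over the natural numbers, it is not evident that the valid formulas can be enumerated. The answer depends on the systems one allows.

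\begin{enumerate}
\item Homeomorphisms:

If $f$ must be a homeomorphism, the logic is not recursively enumerable \cite{wolter}.

\item Continuous functions on arbitrary spaces:

This logic is undecidable \cite{konev}, but Fern\'andez-Duque \cite{nd} showed that it is recursively enumerable. His proof builds a space of finite tree-like frames and a maximal simulation from it to a given model, keeping bounds on the sizes of frames and of their temporal successors. It then searches for families of `efficient' paths, using Kruskal's Tree Theorem and K\"onig's Lemma.

\item Axiomatizations:

The same theorem follows from the complete calculus of \cite{axiom} for a language with the {\em tangled closure}. That proof reuses the space of frames and the efficient paths. It also relies on the definability of simulability \cite{sim} and on an earlier completeness theorem for the fragment without $\ast$. No finite axiomatization exists \cite{nonfin}.

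\item Restricted classes of spaces:

The logic of scattered spaces has been axiomatized by related methods \cite{untangled}, and that of Aleksandroff spaces has recently been enumerated by model search \cite{alex}.
\end{enumerate}

We give a simpler proof of the theorem of \cite{nd}, in which the enumeration is left to G\"odel's completeness theorem. The semantics of $\DTL$ can be written in monadic second-order logic. We let the set quantifiers range over a family of {\em admissible} sets, as Henkin did \cite{henkin}, and show that no new formulas become satisfiable. The only obstacle is that `henceforth' now obeys induction just for admissible sets, and an orbit need not be admissible. We get around it by enlarging sets to {\em cells}, which have the property that every union of cells is a finite union, and hence admissible. Because nothing has to be computed, no frames or paths have to be bounded or compared.

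Several ingredients come from earlier work. Quasimodels and their limit models are due to \cite{nd}, as is the choice of a minimal open set in Lemma \ref{cover}. The tangled closure comes from \cite{do}, and our cells are semantic counterparts of the simulation formulas of \cite{sim,axiom}. Applying induction to a finite union of reachable states is a standard step in completeness proofs \cite{kp}. It is combined with well-quasi-orders in \cite{axiom,untangled}, following their use in \cite{pml,konev}. The way we pass from one moment to the next resembles the familiar device of marking worlds with fresh variables. Henkin models are converted to intended ones, for logics of finite trees, in \cite{gtc}. Our contribution is the first-order reduction for $\DTL$ and its proof in \S\S\ref{seccells}--\ref{secextract}.

Only two results are used without proof. One is G\"odel's theorem that a first-order theory proves exactly the sentences true in all its models. The other is Ramsey's theorem that a finite colouring of the pairs of natural numbers is constant on the pairs from some infinite set.

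The paper is organized as follows. After fixing the semantics in \S\ref{secdtl}, we show in \S\ref{secquasi} that quasimodels yield models. The first-order theory and its models are introduced in \S\ref{secgeneral}. In \S\ref{seccells} we prove the three lemmas on cells, in \S\ref{secextract} we use them to obtain quasimodels, and in \S\ref{secre} we deduce the theorem.

\section{Dynamic Topological Logic}\label{secdtl}

Formulas are generated from countably many propositional variables by $\neg$, $\wedge$, $\Diamond$, $\bigcirc$ and $\ast$. The interior modality $\Box$ is $\neg\Diamond\neg$; it makes no difference which of the two is primitive.

\begin{defn}[dynamic topological model]
A {\em dynamic topological model} consists of a non-empty topological space $X$, a continuous map $f:X\to X$ and a set $V(p)\subseteq X$ for each variable $p$. We extend $V$ by reading $\neg$ as complement and $\wedge$ as intersection, and by
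\[
V(\Diamond\psi)=\cl{V(\psi)},\qquad
V(\bigcirc\psi)=f^{-1}V(\psi),\qquad
V(\ast\psi)=\bigcap_{n\geq 0}f^{-n}V(\psi).
\]
A formula $\varphi$ is {\em valid} if $V(\varphi)=X$ in every such model, and {\em satisfiable} if $\neg\varphi$ is not valid.
\end{defn}

A set $A$ is {\em invariant} if $f(A)\subseteq A$. Thus $V(\ast\psi)$ is the largest invariant subset of $V(\psi)$. We say that $S$ is {\em dense in} $E$ if $E\subseteq\cl{E\cap S}$. Recall that $f(\cl A)\subseteq\cl{f(A)}$, and that $O\cap\cl A\subseteq\cl{O\cap A}$ when $O$ is open.

\section{Quasimodels and limit models}\label{secquasi}

The material in this section is from \cite{nd}, with the product topology used as in \cite{axiom}. Let $\Sigma$ be the set of subformulas of a formula $\varphi$.

\begin{defn}[quasimodel]
A {\em quasimodel for $\varphi$} is a tuple $\langle W,\leq,g,t\rangle$, where $\leq$ is a preorder on $W$, $g$ is a binary relation on $W$, and $t$ assigns a subset of $\Sigma$ to each $w\in W$. We require that $\varphi\in t(w)$ for some $w$, and that the following hold for all $w\in W$ whenever the formulas mentioned belong to $\Sigma$.
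\begin{enumerate}
\item[(Q1)] $\neg\psi\in t(w)$ iff $\psi\notin t(w)$, and $\psi\wedge\theta\in t(w)$ iff $\psi,\theta\in t(w)$.
\item[(Q2)] $\Diamond\psi\in t(w)$ iff $\psi\in t(v)$ for some $v\geq w$.
\item[(Q3)] Suppose $w\mathrel gv$. Then $\bigcirc\psi\in t(w)$ iff $\psi\in t(v)$. Also, $\ast\psi\in t(w)$ iff both $\psi\in t(w)$ and $\ast\psi\in t(v)$.
\item[(Q4)] There is some $v$ with $w\mathrel gv$. If $w\mathrel gv$ and $w\leq w'$, then $w'\mathrel gv'$ for some $v'\geq v$.
\item[(Q5)] If $\psi\in t(v)$ for every $v$ reachable from $w$, then $\ast\psi\in t(w)$.
\end{enumerate}
Here {\em reachable} means reachable in zero or more $g$-steps.
\end{defn}

\begin{thm}\label{limit}
If there is a quasimodel for $\varphi$, then $\varphi$ is satisfiable.
\end{thm}

\begin{proof}
A {\em path} is a sequence $w_0\mathrel gw_1\mathrel g\cdots$. Say that $v$ {\em settles} $\ast\psi$ if $\ast\psi\in t(v)$ or $\psi\notin t(v)$. Let $Z$ be the set of infinite paths on which each $\ast\psi\in\Sigma$ is settled infinitely often. By (Q5), a world settling $\ast\psi$ is reachable from every world. So every finite path extends to a member of $Z$: prolong it to settle each $\ast\psi\in\Sigma$ in turn, add one more step using (Q4), and repeat forever.

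Give $W$ the topology of upward closed sets, and regard $Z$ as a subspace of the product $W^{\mathbb N}$. The sets
\[U_N(\vec w)=\{\vec v\in Z: w_n\leq v_n\text{ for all }n\leq N\}\]
form a neighborhood base at $\vec w$. The shift $\langle w_0,w_1,\dots\rangle\mapsto\langle w_1,w_2,\dots\rangle$ is continuous and maps $Z$ into itself. With $V(p)=\{\vec w\in Z:p\in t(w_0)\}$ we obtain a dynamic topological model, the {\em limit model}. We show by induction on $\psi\in\Sigma$ that
\[\vec w\in V(\psi)\iff\psi\in t(w_0).\]
This suffices, since every world begins a path in $Z$. The steps for $\neg$, $\wedge$ and $\bigcirc$ are immediate from (Q1) and (Q3).

If $\Diamond\psi\notin t(w_0)$, then $U_0(\vec w)$ misses $V(\psi)$ by (Q2). If $\Diamond\psi\in t(w_0)$, take $v_0\geq w_0$ with $\psi\in t(v_0)$. For any $N$, (Q4) gives a path $v_0,\dots,v_N$ with $v_n\geq w_n$, and any extension of it in $Z$ lies in $U_N(\vec w)\cap V(\psi)$.

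If $\ast\psi\in t(w_0)$, then $\psi\in t(w_n)$ for all $n$ by (Q3). Conversely, let $\psi\in t(w_n)$ for all $n$. Some $w_n$ settles $\ast\psi$, so $\ast\psi\in t(w_n)$, and (Q3) carries $\ast\psi$ back to $t(w_0)$.
\end{proof}

\section{General models}\label{secgeneral}

Consider a first-order language with a sort of points $x,y,\dots$ and a sort of sets $A,B,\dots$. It has a membership relation $\in$, a function symbol $f$ on points, a predicate $\mathrm{Basic}$ on sets, and a set constant $c_p$ for each propositional variable $p$.

\begin{defn}[general model]
The theory $\Gen$ has the following axioms.
\begin{enumerate}
\item Extensionality: sets with the same members are equal.
\item Comprehension: the universal closure of $\exists A\,\forall x\,(x\in A\leftrightarrow\theta)$, for every formula $\theta$ of this language in which $A$ is not free.
\item Continuity: every point lies in a basic set, the intersection of two basic sets is basic, and the preimage of a basic set under $f$ is basic.
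\end{enumerate}
A {\em general model} is a model of $\Gen$.
\end{defn}

Let $X$ be the set of points of a general model. By extensionality, the objects of the second sort may be identified with subsets of $X$, which we call {\em admissible}. The basic sets form a base for a topology on $X$, for which $f$ is continuous. By comprehension, every subset of $X$ definable with parameters is admissible. In particular, admissible sets are closed under the finite Boolean operations, closure, and images and preimages under $f$. Infinite unions of admissible sets need not be admissible.

Translate each formula $\psi$ of $\DTL$ into a first-order formula $\psi^\sharp(x)$, by letting $\sharp$ commute with $\neg$ and $\wedge$ and setting
\begin{align*}
p^\sharp(x)&:= x\in c_p,\\
(\Diamond\psi)^\sharp(x)&:=\forall A\,\big(\mathrm{Basic}(A)\wedge x\in A\to\exists y\,(y\in A\wedge\psi^\sharp(y))\big),\\
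(\bigcirc\psi)^\sharp(x)&:=\psi^\sharp(f(x)),\\
(\ast\psi)^\sharp(x)&:=\exists A\,\big(x\in A\wedge\forall y\,(y\in A\to\psi^\sharp(y)\wedge f(y)\in A)\big),
\end{align*}
with bound variables renamed as needed. Write $\val\psi$ for the admissible set defined by $\psi^\sharp$. Then $\val{\Diamond\psi}=\cl{\val\psi}$ and $\val{\bigcirc\psi}=f^{-1}\val\psi$, while $\val{\ast\psi}$ is the largest {\em admissible} invariant subset of $\val\psi$. We still have
\begin{equation}\label{fix}
\val{\ast\psi}=\val\psi\cap f^{-1}\val{\ast\psi}.
\end{equation}
Indeed, the right side contains the left. It is therefore invariant, and as it is an admissible subset of $\val\psi$, it is also contained in the left side.

Every dynamic topological model becomes a general model if we declare all subsets admissible and all open sets basic, and interpret $c_p$ as $V(p)$. In that case $\val\psi=V(\psi)$ for all $\psi$.

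\section{Cells}\label{seccells}

Fix a general model. The function $f$ plays no part in this section.

Let $\cS$ be a finite family of admissible sets and $K$ a closed admissible set. Define $T(\cS,K)$ as the union of all admissible $E\subseteq K$ in which every member of $\cS$ is dense; this is a relativized tangled closure. It is admissible by comprehension. If $S$ is dense in each of a family of sets, then it is dense in their union and in the closure of that union. Hence $T(\cS,K)$ is closed, and it is the largest admissible subset of $K$ in which every member of $\cS$ is dense. It is monotone in $K$, and
\[T(\varnothing,K)=K,\qquad T(\{S\},K)=\cl{S\cap K}.\]

\begin{defn}[cell]
Let $\cP$ be a finite partition of $X$ into admissible sets. Let $\cK(\cP)$ be the least family that contains $X$ and is closed under the binary operations
\[(L,M)\mapsto T(\cS,L\cap M)\qquad(\cS\subseteq\cP).\]
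A {\em $\cP$-cell} is a non-empty set of the form $P\cap K$, with $P\in\cP$ and $K\in\cK(\cP)$.
\end{defn}

The members of $\cK(\cP)$ are closed and admissible. By the two identities above, $\cK(\cP)$ is closed under finite intersections and contains the closure of every $\cP$-cell. The empty intersection is taken to be $X$.

\subsection{Unions of cells}

The first lemma comes down to a special case of Higman's theorem on abstract algebras \cite{higman}. We prove it by the method of Nash-Williams \cite{nw}.

\begin{lem}[finite unions]\label{finite}
Every family of $\cP$-cells has a finite subfamily with the same union. In particular, its union is admissible.
\end{lem}

\begin{proof}
Call an infinite sequence of sets {\em bad} if no term is contained in an earlier one. A counterexample to the lemma would yield a bad sequence of cells $P_n\cap K_n$. On a subsequence $P_n$ is constant, and there the $K_n$ form a bad sequence. So it suffices to show that $\cK(\cP)$ has no bad sequence.

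Suppose it has one. The {\em rank} of $K\in\cK(\cP)$ is the least length of an expression that builds $K$ from $X$ by the binary operations. Choose $K_0,K_1,\dots$ successively, each $K_n$ of least rank such that $K_0,\dots,K_n$ begins a bad sequence in $\cK(\cP)$. The resulting sequence is bad. No $K_n$ equals $X$, so
\[K_n=T(\cS_n,L_n\cap M_n)\]
with $L_n,M_n$ of smaller rank than $K_n$. If a subsequence $L_{n_0},L_{n_1},\dots$ were bad, then, because $K_n\subseteq L_n$, so would be
\[K_0,\dots,K_{n_0-1},L_{n_0},L_{n_1},\dots,\]
contrary to the choice of $K_{n_0}$. Likewise no subsequence of the $M_n$ is bad. By Ramsey's theorem, there is an infinite set of indices on whose pairs $i<j$ each of the statements
\[\cS_i=\cS_j,\qquad L_j\subseteq L_i,\qquad M_j\subseteq M_i\]
has a constant truth value. The first is true because $\cP$ has finitely many subsets, and the other two because there are no bad subsequences. Monotonicity gives $K_j\subseteq K_i$, a contradiction.
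\end{proof}

\subsection{Covers and hulls}

The next lemma covers the space by finitely many pieces, so that membership in a closure is witnessed by a relation between the pieces.

\begin{lem}[covers]\label{cover}
Let $\cS$ be a finite family of admissible sets. There is a finite cover $\cQ$ of $X$ by non-empty admissible sets such that, for all $A\in\cQ$ and $S\in\cS$:
\begin{enumerate}
\item[(a)] if $A$ meets $S$, then $A\subseteq S$;
\item[(b)] if $A$ meets $\cl S$, then $A\subseteq\cl B$ for some $B\in\cQ$ with $B\subseteq S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cP$ consist of the atoms of the Boolean algebra generated by the sets $S$ and $\cl S$, for $S\in\cS$. Every family of $\cP$-cells satisfies (a). Call a finite family of $\cP$-cells {\em good} if it satisfies (b), and let $Y$ be the union of all cells that occur in good families. A finite union of good families is good, so by Lemma \ref{finite} there is a single good family $\cQ$, possibly empty, with $\bigcup\cQ=Y$. We must show that $F=X\setminus Y$ is empty.

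Suppose not. Among the admissible open sets that meet $F$, choose $O$ meeting as few members as possible of the finite family
\[\mathcal N=\cQ\cup\{P\cap F:P\in\cP\},\]
and put $E=O\cap F$. If $N\in\mathcal N$ meets $O$, then $E\subseteq\cl N$, for otherwise $O\setminus\cl N$ would be a better choice than $O$. Let $\cR$ be the set of those $P\in\cP$ that meet $E$. For $P\in\cR$ we get $E\subseteq O\cap\cl{P\cap F}\subseteq\cl{P\cap E}$, so $P$ is dense in $E$. Therefore
\[E\subseteq K:=T\Big(\cR,\ \bigcap\{\cl A:A\in\cQ\text{ meets }O\}\Big)\in\cK(\cP).\]

Add to $\cQ$ the cells $P\cap K$, for $P\in\cR$. They cover $E$, which is non-empty and disjoint from $Y$. So we reach a contradiction once we show that the enlarged family is good.

Suppose a new cell $P\cap K$ meets $\cl S$, where $S\in\cS$. Then $P\subseteq\cl S$. As $P$ meets the open set $O$, there is a point $y\in O\cap S$. If $y\in Y$, let $B$ be a member of $\cQ$ containing $y$. If $y\notin Y$, then $y\in E$, and we let $B$ be the new cell containing $y$. In both cases $K\subseteq\cl B$ by the definition of $K$, and $B\subseteq S$ by (a).
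\end{proof}

The partition in this proof depends on $\cS$. The last lemma lets us return to a fixed partition without losing any relation $A\subseteq\cl B$.

\begin{lem}[hulls]\label{hull}
Let $\cP$ be a finite partition of $X$ into admissible sets. Let $\cQ$ be a finite family of non-empty admissible sets, each contained in a member of $\cP$. Then there are $\cP$-cells $h(A)\supseteq A$, for $A\in\cQ$, such that
\[A\subseteq\cl B\ \Longrightarrow\ h(A)\subseteq\cl{h(B)}\qquad(A,B\in\cQ).\]
\end{lem}

\begin{proof}
Let $\mathcal C=\{\cl A:A\in\cQ\}$. For $C\in\mathcal C$, proceeding from larger sets to smaller ones, define $C^+\in\cK(\cP)$ by
\[C^+=T\Big(\{P\in\cP:P\text{ is dense in }C\},\ \bigcap\{D^+:D\in\mathcal C,\ C\subsetneq D\}\Big).\]
Then $C\subseteq D$ implies $C^+\subseteq D^+$, and $C\subseteq C^+$ follows by induction.

For $A\in\cQ$, let $P$ be the member of $\cP$ containing $A$, and put $h(A)=P\cap(\cl A)^+$. This is a cell containing $A$. Since $P$ is dense in $\cl A$, it is dense in $(\cl A)^+$; that is, $(\cl A)^+\subseteq\cl{h(A)}$. Hence $A\subseteq\cl B$ gives
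$h(A)\subseteq(\cl A)^+\subseteq(\cl B)^+\subseteq\cl{h(B)}$.
\end{proof}

\section{Extracting quasimodels from general models}\label{secextract}

We now build a quasimodel with one finite level for each moment of time, applying Lemmas \ref{cover} and \ref{hull} in alternation.

\begin{thm}\label{extract}
If $\val\varphi\neq\varnothing$ in some general model, then there is a quasimodel for $\varphi$.
\end{thm}

\begin{proof}
Let $\Sigma$ be the set of subformulas of $\varphi$. The {\em type} of a point $x$ is the set $\{\psi\in\Sigma:x\in\val\psi\}$. Let $\cP$ be the partition of $X$ according to type; it is finite and its members are admissible.

Put $\cS_0=\{\val\psi:\psi\in\Sigma\}$. Given a finite family $\cS_n\supseteq\cS_0$ of admissible sets, let $\cQ_n$ be a cover for $\cS_n$ as in Lemma \ref{cover}. By (a), each of its members lies in a member of $\cP$. So Lemma \ref{hull} provides $\cP$-cells $h_n(A)$ for $A\in\cQ_n$, and we put
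\[\cS_{n+1}=\cS_0\cup\{f(h_n(A)):A\in\cQ_n\}.\]

Let $W=\{(n,A):n\geq 0,\ A\in\cQ_n\}$. For $w=(n,A)$, call $n$ the {\em level} of $w$, and write $A_w=A$ and $H_w=h_n(A)$. Then $\varnothing\neq A_w\subseteq H_w$, and all points of $H_w$ have the same type, which we take as $t(w)$. For $w$ of level $n$, define
\begin{align*}
w\leq v&\iff v\text{ has level $n$ and }A_w\subseteq\cl{A_v},\\
w\mathrel gv&\iff v\text{ has level $n+1$ and }A_v\subseteq f(H_w).
\end{align*}
Clearly $\leq$ is a preorder. Every point of $f(H_w)$ lies in some member of $\cQ_{n+1}$, and by (a) that member is contained in $f(H_w)$. Thus
\begin{equation}\label{step}
f(H_w)\subseteq\bigcup\{H_v:w\mathrel gv\}.
\end{equation}
Since $\cQ_0$ covers $X$, some $t(w)$ contains $\varphi$. It remains to check (Q1)--(Q5).

\medskip\noindent
(Q1) holds because $t(w)$ is the type of a point.

\medskip\noindent
(Q2) If $\Diamond\psi\in t(w)$, then $A_w$ meets $\cl{\val\psi}$, and (b) gives $v\geq w$ with $A_v\subseteq\val\psi$. Conversely, if $v\geq w$ and $\psi\in t(v)$, then $A_w\subseteq\cl{A_v}\subseteq\val{\Diamond\psi}$.

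\medskip\noindent
(Q3) If $w\mathrel gv$, there is $x\in H_w$ with $f(x)\in A_v$. The types of $x$ and $f(x)$ are $t(w)$ and $t(v)$, so the claim follows from $\val{\bigcirc\psi}=f^{-1}\val\psi$ and \eqref{fix}.

\medskip\noindent
(Q4) Every $w$ has a successor, by \eqref{step}. Suppose $w\mathrel gv$ and $w\leq w'$, with $w$ of level $n$. By Lemma \ref{hull} and the continuity of $f$,
\[A_v\subseteq f(H_w)\subseteq f\big(\cl{H_{w'}}\big)\subseteq\cl{f(H_{w'})}.\]
As $f(H_{w'})\in\cS_{n+1}$, (b) gives $v'\geq v$ with $A_{v'}\subseteq f(H_{w'})$, that is, with $w'\mathrel gv'$.

\medskip\noindent
(Q5) Let $\ast\psi\in\Sigma$, and suppose that $\psi\in t(v)$ for all $v$ reachable from $w$. Then
\[I=\bigcup\{H_v:v\text{ is reachable from }w\}\]
is a subset of $\val\psi$. It is invariant by \eqref{step}. All the $H_v$ are cells for the same partition $\cP$, so $I$ is admissible by Lemma \ref{finite}. Hence $H_w\subseteq I\subseteq\val{\ast\psi}$, and $\ast\psi\in t(w)$.
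\end{proof}

\section{A recursive enumeration}\label{secre}

\begin{thm}
A formula $\varphi$ of $\DTL$ is valid if and only if $\Gen\vdash\forall x\,\varphi^\sharp(x)$. Consequently, the valid formulas of $\DTL$, over arbitrary spaces with continuous functions, form a recursively enumerable set.
\end{thm}

\begin{proof}
If $\Gen$ proves $\forall x\,\varphi^\sharp(x)$, then $\varphi$ is valid, because every dynamic topological model is a general model in which $\val\varphi=V(\varphi)$. If it does not, G\"odel's completeness theorem gives a general model with $\val{\neg\varphi}\neq\varnothing$. By Theorem \ref{extract} there is a quasimodel for $\neg\varphi$, and by Theorem \ref{limit} $\varphi$ is not valid.

The axioms of $\Gen$ form a decidable set and the translation is computable, so the valid formulas can be listed by listing the proofs in $\Gen$.
\end{proof}

The quasimodel of Theorem \ref{extract} has finite levels, and $\leq$ stays within a level. Applied to an ordinary dynamic topological model, that theorem therefore also recovers the other main result of \cite{nd}, the completeness of $\DTL$ for locally finite quasimodels. Our proof system is first-order, and we do not reprove the completeness of the modal calculus of \cite{axiom}.

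\begin{thebibliography}{99}

\bibitem{arte} S.~Artemov, J.~Davoren and A.~Nerode. Modal logics and topological semantics for hybrid systems. Technical Report MSI 97-05, Cornell University, 1997.

\bibitem{do} A.~Dawar and M.~Otto. Modal characterisation theorems over special classes of frames. {\em Annals of Pure and Applied Logic}, 161:1--42, 2009.

\bibitem{nd} D.~Fern\'andez-Duque. Non-deterministic semantics for dynamic topological logic. {\em Annals of Pure and Applied Logic}, 157:110--121, 2009. arXiv:1611.06735.

\bibitem{sim} D.~Fern\'andez-Duque. On the modal definability of simulability by finite transitive models. {\em Studia Logica}, 98:347--373, 2011.

\bibitem{axiom} D.~Fern\'andez-Duque. A sound and complete axiomatization for dynamic topological logic. {\em Journal of Symbolic Logic}, 77:947--969, 2012. arXiv:1201.5162.

\bibitem{nonfin} D.~Fern\'andez-Duque. Non-finite axiomatizability of dynamic topological logic. {\em ACM Transactions on Computational Logic}, 15(1), 2014. arXiv:1207.5140.

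\bibitem{untangled} D.~Fern\'andez-Duque and Y.~Montacute. Untangled: a complete dynamic topological logic. In {\em Proceedings of AAAI}, 2023. arXiv:2204.08374.

\bibitem{pml} D.~Gabelaia, A.~Kurucz, F.~Wolter and M.~Zakharyaschev. Non-primitive recursive decidability of products of modal logics with expanding domains. {\em Annals of Pure and Applied Logic}, 142:245--268, 2006.

\bibitem{gtc} A.~Gheerbrant and B.~ten Cate. Complete axiomatizations of fragments of monadic second-order logic on finite trees. {\em Logical Methods in Computer Science}, 8(4), 2012. arXiv:1210.2620.

\bibitem{henkin} L.~Henkin. Completeness in the theory of types. {\em Journal of Symbolic Logic}, 15:81--91, 1950.

\bibitem{higman} G.~Higman. Ordering by divisibility in abstract algebras. {\em Proceedings of the London Mathematical Society} (3), 2:326--336, 1952.

\bibitem{konev} B.~Konev, R.~Kontchakov, F.~Wolter and M.~Zakharyaschev. Dynamic topological logics over spaces with continuous functions. In {\em Advances in Modal Logic}, volume 6, pages 299--318, 2006.

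\bibitem{wolter} B.~Konev, R.~Kontchakov, F.~Wolter and M.~Zakharyaschev. On dynamic topological and metric logics. {\em Studia Logica}, 84:129--160, 2006.

\bibitem{kp} D.~Kozen and R.~Parikh. An elementary proof of the completeness of PDL. {\em Theoretical Computer Science}, 14:113--118, 1981.

\bibitem{kmints} P.~Kremer and G.~Mints. Dynamic topological logic. {\em Annals of Pure and Applied Logic}, 131:133--158, 2005.

\bibitem{nw} C.~St.~J.~A. Nash-Williams. On well-quasi-ordering finite trees. {\em Proceedings of the Cambridge Philosophical Society}, 59:833--835, 1963.

\bibitem{alex} N.~C. Vooijs and D.~Fern\'andez-Duque. Axiomatizability of Alexandrov dynamic topological logic. In {\em Proceedings of LICS 2026}, LIPIcs, article 81, 2026.

\end{thebibliography}

\end{document}
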